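\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\tb{\mathrm{tb}}
\newcommand\sm{\smallsetminus}

\begin{document}

\title{Legendrian graphs and links in bridge position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact topology, Legendrian graphs, Legendrian links, plats}
\subjclass[2020]{57K33; 57M15; 20F36}

\begin{abstract}
We classify, by generators and relations, the Legendrian realizations of an arbitrary link or spatial graph together with a bridge sphere. If the sphere meets the graph in $n$ points, then every realization is the plat closure of a positive affine braid on $n$ strands, and Legendrian isotopy is generated by explicit moves that never add a strand. In particular, we classify topologically trivial Legendrian $\Theta_n$-graphs for all $n$. We also prove the conjecture of Lambert-Cole and O'Donnol on the moves relating Legendrian realizations of a spatial graph.
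\end{abstract}

\maketitle

\section{Introduction}

A {\it Legendrian graph} in $(S^3,\xi_{std})$ is a spatial graph whose edges are everywhere tangent to the contact planes. Legendrian links are the graphs without vertices. The basic problem is to describe all Legendrian realizations of a given topological type, and it has been solved only for special types. These include the unknot and trees \cite{EF}, torus knots and the figure-eight knot \cite{EH}, and twist knots \cite{ENV}. For a general type there are Reidemeister moves \cite{BI}, and Dynnikov and Prasolov have given an algorithm that compares two Legendrian links \cite{DP}.

Lambert-Cole and O'Donnol classified the topologically trivial Legendrian $\Theta$-graphs \cite{LO}. They found infinitely many nondestabilizeable realizations, so the usual form of a classification, a finite list together with its stabilizations, is not available for graphs. They also introduced a local move, the {\it vertex twist}, which adds one crossing between two adjacent edges at a vertex.

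In this paper we show that this move generates the realizations of every link and every graph, and we find all the relations. The number of strands in the description depends only on the topological type. It does not depend on the realization, however negative its Thurston-Bennequin numbers are. The main outside input is B.~Tian's theorem on the relations among bypass attachments (Theorem \ref{thrm:bypass}).

We begin with three results that need no notation. The first concerns links. Fronts can be drawn on a cylinder as well as on the plane; see Section \ref{sec:background}.

\begin{theorem}
\label{thrm:width}
Every Legendrian representative of a link of bridge number $b$ has a front on the cylinder with exactly $2b$ cusps. It also has an ordinary front that meets each vertical line in at most $2b+2$ points.
\end{theorem}

The second concerns the graph $\Theta_n$, which has two vertices joined by $n$ edges. Let $\gamma_{ij}$ be the cycle formed by the edges $i$ and $j$.

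\begin{theorem}
\label{thrm:theta}
\hfill
\begin{enumerate}
\item Every topologically trivial Legendrian $\Theta_n$-graph, $n \geq 3$, is obtained from a crossingless one by exactly $\sum_{i<j} (-1-\tb(\gamma_{ij}))$ positive vertex twists.
\item For each $m$ there are $\binom{2m}{m}$ distinct, nondestabilizeable, topologically trivial Legendrian $\Theta_4$-graphs that have isotopic ribbons and Legendrian isotopic corresponding cycles.
\end{enumerate}
\end{theorem}

Thus the ribbon and the rotation numbers, which classify trivial $\Theta_3$-graphs, are far from complete when there is one more edge. The third result proves Conjecture 1.4 of \cite{LO}, without using vertex stabilizations.

\begin{theorem}
\label{thrm:stable}
Any two Legendrian realizations of a spatial graph become Legendrian isotopic after positive vertex twists and edge stabilizations are applied to each. If every edge meets a vertex of valence at least three, positive vertex twists suffice.
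\end{theorem}

We now describe the classification. Place $n$ named strands on an oriented circle. If $i$ is immediately followed by $j$, the {\it letter} $\sigma(i,j)$ exchanges them. A {\it word} is an initial cyclic order together with a sequence of letters, each applied to the order left by the previous ones. We draw a word from left to right on a horizontal cylinder, as a front with one crossing for each letter and no cusps. In other words, it is a positive affine braid.

Suppose that $A$ and $B$ are disjoint intervals of strands, with $A$ immediately followed by $B$. Let $X(A,B)$ be the word in which the strands of $B$, one after another, cross all of $A$. It is empty if $A$ or $B$ is empty. We allow $A \cup B$ to contain every strand, in which case $X(A,B)$ carries $A$ once around the cylinder.

A {\it cut} is a positively ordered triple $\delta = (p,q,r)$ of points on the circle, distinct from the strands. It acts on the circle by exchanging the arcs $(p,q)$ and $(q,r)$. We write $X_\delta = X(A,B)$, where $A$ and $B$ are the sets of strands on these two arcs. Two cuts are {\it unlinked} if one of them lies in a single complementary arc of the other. There is one family of relations:
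\begin{equation}
\tag{R}
X_\delta X_{\delta'} = X_{\delta'} X_\delta \qquad \text{if $\delta$ and $\delta'$ are unlinked.}
\end{equation}
On each side, the second cut is carried along by the first exchange. The usual braid relations are special cases of (R).

To close up a word $w$, partition its initial order into intervals of size at least two, called {\it blocks}, and do the same for its final order. Join the strands of each block at a vertex, or in a cusp if there are only two. The resulting Legendrian graph is the {\it plat} $\Pi(w)$. It comes with a bridge sphere, which separates its left end from its right end.

Let $P$ be a block at one end, and let $R$ be the set of strands outside $P$.
\begin{itemize}
\item A {\it motion} of $P$ is a product of words $X(P,\{j\})$ and $X(\{j\},P)$, $j \in R$, before and after which all the blocks are intervals.
\item A {\it flip} of $P$ is the word $X(\{i\},R)$, where $i$ is the last strand of $P$, or the word $X(R,\{i\})$, where $i$ is the first.
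\end{itemize}
A {\it cap move} inserts or deletes a motion or a flip at that end of $w$.

Finally, consider pairs $(g,S)$, where $g$ is a Legendrian graph and $S$ is a cooriented bridge sphere for the underlying spatial graph. No contact condition is imposed on $S$. Two pairs are {\it equivalent} if they are joined by a continuous family of such pairs.

\begin{theorem}
\label{thrm:main}
Let $g$ be a Legendrian link, or a Legendrian graph whose vertices have valence at least two. Let $S$ be a bridge sphere meeting $g$ in $n$ points.
\begin{enumerate}
\item The pair $(g,S)$ is equivalent to a plat on $n$ strands.
\item Two plats are equivalent if and only if, after renaming the strands, their words are related by {\rm (R)} and cap moves.
\item In particular, topologically trivial Legendrian $\Theta_n$-graphs with labeled vertices and edges correspond bijectively to words modulo {\rm (R)}.
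\end{enumerate}
\end{theorem}

Forgetting $S$ is a problem in smooth topology. If the bridge sphere is unique up to isotopy, it is enough to allow also the reversal of words, which exchanges the two sides. This applies, for example, to minimal bridge spheres of two-bridge knots \cite{ST} and of knots of large bridge distance \cite{Tomova}. For any link, a Legendrian isotopy needs only the extra strands that the underlying smooth isotopy needs (Remark \ref{rem:birman}). So Theorem \ref{thrm:main} is a Legendrian form of the theorems of Birman \cite{Birman} and Hilden \cite{Hilden} with no stabilization, in the spirit of \cite{BM}. It gives a presentation, not a normal form. In particular, it does not by itself list the nondestabilizeable realizations of a given type.

The closest earlier work is that of Etnyre and V\'ertesi \cite[Theorem 3.1]{EV}, who found generators for Legendrian braids in $D^2 \times I$. Our method of finding generators, by decomposing the complement of a braid into bypasses, is theirs. The relations, and the passage from braids to arbitrary graphs and links, are new. The stabilization theorem for knots is due to Fuchs and Tabachnikov \cite{FT}. Licata, Scharitzer and V\'ertesi \cite[Corollary 2.2]{LSV} gave a version for graphs whose vertex structures already agree.

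\section{Background}
\label{sec:background}

\subsection{Spatial graphs}

Graphs are finite and may have circle components. We freely add and erase vertices of valence two; for Legendrian graphs this is justified in \cite{OP}. Any labels or orientations are carried along by all constructions. Each vertex has a ball neighborhood in which the graph is a cone. During an isotopy, the ends of the edges may move freely on the boundary of this ball, as in \cite{Kauffman}.

A {\it star} is a ball containing the cone on $k \geq 2$ boundary points. A {\it disc system} for a tangle $(B,C)$ is a family $\Delta$ of disjoint discs $\Delta_P \subset B \sm C$, one for each component $P$ of $C$, which cut off disjoint stars containing these components. What remains of $B$ is the {\it central ball}. A tangle is {\it trivial} if it has a disc system. A {\it bridge sphere} cuts a graph into two trivial tangles; compare \cite{Ozawa}. Every graph whose vertices have valence at least two has a bridge sphere: make each vertex a local extremum of a height function, and raise the maxima above the minima.

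A {\it slide} changes a disc system by dragging the star cut off by $\Delta_P$ around a loop in $\del B$ that misses the other components of $C$. For arcs, the next lemma is a form of Hilden's theorem \cite{Hilden}.

\begin{lemma}
\label{lemma:slides}
Any two disc systems of a trivial tangle are related by isotopies and slides.
\end{lemma}

\begin{proof}
We induct on the number of components, and prove the following at the same time.
\begin{itemize}
\item[$(*)$] Given a properly embedded disc $E \subset B \sm C$, a disc system $\Delta$ can be changed by isotopies and slides so that $E$ lies in the central ball.
\end{itemize}
The manifold $B \sm C$ is irreducible, and the punctured boundary of a star is incompressible in that star. So a disc disjoint from $\Delta$ can be isotoped into the central ball, and both claims hold when $C$ is connected.

Suppose that a disc in the central ball splits the tangle into two nonempty tangles. Each of them is trivial and has a copy of the disc on its boundary, which we call the scar. Isotopies and slides on one side can be carried out in $B$, provided that the scar ends in the central ball. Indeed, dragging the scar around a simple loop has the same effect on $\Delta$ as sliding the stars behind it around that loop, one at a time.

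We prove $(*)$ by a second induction on $|E \cap \Delta|$. Circles of intersection are removed using irreducibility. Surgering $E$ along an outermost half-disc of $\Delta$ gives discs $E_1,E_2$ that are disjoint from $E$ and meet $\Delta$ in fewer arcs. If one of them cuts off an empty ball, then $E$ is isotopic to the other. Otherwise $E_1$ splits the tangle, and we may assume that it lies in the central ball. The disc $E$ lies on one side of $E_1$, where the first induction puts it in the central ball. The scar can then be returned to the central ball without crossing $\del E$. This proves $(*)$.

Given a second system $\Delta'$, apply $(*)$ to one of its discs $\Delta'_P$. This disc becomes parallel to $\Delta_P$. Cut off the star of $P$ and apply the inductive hypothesis to the rest.
\end{proof}

A disc system determines a {\it tunnel tree}. This is the union of radial arcs, called {\it tunnels}, that run from a point of the central ball, through the discs $\Delta_P$, to the cone points of the stars. The tree is well defined up to isotopy relative to $C$. The complement of its regular neighborhood is a product $S^2 \times I$ in which $C$ is vertical.

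\subsection{Legendrian graphs}

Give $S^2$ cylindrical coordinates $(\theta,y)$ with $-1 \leq y \leq 1$. The form
\[ (1-y^2)\, d\theta - y\, dx \]
defines a tight, $x$-invariant contact structure on $\RR \times S^2$. Each level sphere is convex, and its dividing set is the equator $y = 0$. Adding a point at each end gives $(S^3,\xi_{std})$. Away from the poles, a Legendrian curve is determined by its {\it front} in the $(x,\theta)$-cylinder, because $d\theta/dx = y/(1-y^2)$. A front that misses a horizontal line is an ordinary front. The contactomorphism $(x,\theta,y) \mapsto (-x,\theta,-y)$ reverses words, so we need only discuss left ends.

A {\it standard ball} around a vertex is a copy of $\{x \leq 0\}$, together with its point at infinity, in which the edges have horizontal fronts. In Darboux coordinates, the contact dilations deform the edges at a vertex to their tangent rays. So after a Legendrian isotopy every vertex has a standard ball, and the same is true in one-parameter families. The {\it positive vertex twist} of \cite{LO} inserts one letter $\sigma(i,j)$ in a standard ball. It lowers $\tb$ by one for cycles that use both half-edges $i$ and $j$, and does not change other cycles.

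A {\it Legendrian braid} is a tight $S^2 \times I$ containing $n$ named Legendrian arcs. We require that the pair is diffeomorphic to a product, and that near each boundary sphere it agrees with the model above, with horizontal strands. Two braids are {\it equal} if they are contactomorphic after attaching layers whose fronts have no crossings or cusps. All contactomorphisms preserve coorientations. By Giroux flexibility \cite{Giroux}, any convex sphere with a connected dividing set that passes through the strands can serve as a boundary. Braids with matching cyclic orders can be composed. The result is well defined, since the gluing maps that respect the oriented equator and the strands form a connected set.

\begin{lemma}
\label{lemma:cap}
Capping with two standard balls is a bijection from Legendrian braids to Legendrian isotopy classes of topologically trivial, labeled $\Theta_n$-graphs.
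\end{lemma}

\begin{proof}
By \cite{Eliashberg}, the capped manifold is $(S^3,\xi_{std})$, and every contactomorphism of it is contact isotopic to the identity. So the map is well defined. Removing standard balls around the vertices gives its inverse, because a Legendrian isotopy extends to a contact isotopy outside these balls.
\end{proof}

We write $\Theta(w)$ for the capped braid of a word $w$. The {\it defects} of a braid are the integers
\[ d_{ij} = -1-\tb(\gamma_{ij}) \geq 0. \]
They add under composition, since the unknots $\gamma_{ij}$ undergo connected sum. For a word, $d_{ij}$ is the number of crossings between $i$ and $j$.

An edge with distinct endpoints can be shortened by sliding one endpoint along it, with the other edges at that endpoint trailing as parallel copies. Shortening it to a point {\it contracts} the edge. The choices involved form a connected family, so contraction is well defined on Legendrian isotopy classes; see \cite{Prasolov}.

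\subsection{Bypasses}

A bypass is attached to a convex surface along an arc that meets the dividing set in three points, two of them its endpoints \cite{Honda1}. The resulting layer is invariant away from a neighborhood of the arc. We use the following known theorem.

\begin{theorem}
\label{thrm:bypass}
Let $\Sigma$ be a compact oriented surface. Let $\xi$ be a contact structure on $\Sigma \times I$ that is invariant near $\del \Sigma \times I$, and for which the two ends are convex with Legendrian boundary.
\begin{enumerate}
\item The structure $\xi$ is a composition of bypass attachments.
\item Two sequences of attachments give the same structure if and only if they are related by isotopies, by inserting or deleting trivial bypasses, and by exchanging consecutive bypasses with disjoint attaching arcs.
\end{enumerate}
\end{theorem}

Part (1) is due to Honda \cite{Honda2} and part (2) to B.~Tian \cite{Tian}. We use them for the contact category of a surface with boundary, as set out in \cite[Section 2.2]{HT}. See also \cite[Theorem 3.1.2]{BHH} and the appendix of \cite{LSV}.

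\section{Classification of $\Theta_n$-graphs}
\label{sec:theta}

Removing standard neighborhoods of the strands from a Legendrian braid leaves a contact structure as in Theorem \ref{thrm:bypass}, where $\Sigma$ is a sphere with $n$ holes. Here we choose the product structure so that the two dividing arcs along each strand are vertical. Capping off any level of a bypass decomposition gives a convex sphere in a tight manifold. Its dividing set $\Gamma$ is therefore a single circle, which passes through the $n$ strands.

Let an attaching arc meet $\Gamma$ at $p,q,r$, where $q$ is the middle point and the triple is positively ordered. The two regions $R_\pm$ are discs with no strands in their interiors. So the arc is determined by the triple and by the region that contains its half $pq$. One choice of region disconnects $\Gamma$ and cannot occur. The other choice, which is the same for all triples, gives a bypass that is trivial once the strands are forgotten \cite{Honda1}. Thus the possible attaching arcs are exactly the cuts. Let $Y_\delta$ be the Legendrian braid given by the bypass along the cut $\delta$.

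\begin{lemma}
\label{lemma:layer}
The Legendrian braids $Y_\delta$ and $X_\delta$ are equal.
\end{lemma}

\begin{proof}
Let $A,B,C$ be the sets of strands on $(p,q)$, $(q,r)$ and $(r,p)$. Each half of the attaching arc cobounds a half-disc with one of the first two arcs. A rotation of the sphere about $q$ exchanges these half-discs, so either of them exhibits the bypass as trivial. Hence $Y_\delta$ is the identity if $A$ or $B$ is empty.

Every strand of $Y_\delta$ is a vertical arc in the invariant part of the layer. Consequently, deleting a strand, or replacing it by parallel copies, again gives the layer $Y_\delta$. By deleting all but two strands, we find that $d_{ij} = 0$ unless one of $i,j$ lies in $A$ and the other in $B$. In that case $d_{ij}$ is a universal constant $d \geq 0$.

Now take three strands in the order $(i,j,k)$. The braid $\sigma(i,j)$ is a product of layers, and the sum of its defects is $1$. Therefore $d = 1$, and exactly one of the layers is nontrivial, namely the one with $A = \{i\}$, $B = \{j\}$ and $C = \{k\}$. This proves the lemma when $A$, $B$ and $C$ are singletons. The general case follows by taking $|A|$, $|B|$ and $|C|$ parallel copies of the three strands.
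\end{proof}

\begin{proposition}
\label{prop:braids}
Every Legendrian braid is equal to a word. Two words are equal as Legendrian braids if and only if they are related by {\rm (R)}.
\end{proposition}

\begin{proof}
The first statement follows from Theorem \ref{thrm:bypass}(1) and Lemma \ref{lemma:layer}. Unlinked cuts have disjoint attaching arcs, so (R) holds.

Conversely, each letter is a bypass, so two words for the same braid give two bypass decompositions of its complement. Replacing each bypass $\delta$ by $X_\delta$ turns any decomposition into a word. Isotopies do not change this word, and a trivial bypass has zero defects and contributes nothing. By Theorem \ref{thrm:bypass}(2), it remains to examine the exchange of two disjoint arcs $\delta = (p,q,r)$ and $\delta' = (p',q',r')$.

Write $a,b,c$ for the arcs $(p,q),(q,r),(r,p)$. The halves $pq$ and $p'q'$ lie in the same region, so $p'$ and $q'$ are both in $a$ or both outside it. Likewise $q'$ and $r'$ are both in $b$ or both outside it. The possible locations of $(p',q',r')$ are therefore
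\[ aaa, \quad bbb, \quad ccc; \qquad bca; \qquad aac, \quad cbb; \qquad bcc, \quad cca. \]
In the first three cases the cuts are unlinked.

In the case $bca$, the exchange along $\delta$ reverses the cyclic order of $p',q',r'$. It does not change the region containing $p'q'$. The second bypass would then disconnect the dividing set, so this case does not occur.

The cases $aac$ and $cbb$ differ by interchanging $\delta$ and $\delta'$. In the first, the six points occur in the order $p,p',q',q,r,r'$. Let $U_1,\dots,U_5$ be the intervals of strands between consecutive points of this list. The two words are
\[ X(U_1U_2U_3,U_4)\, X(U_2,U_3U_5) \qquad \text{and} \qquad X(U_2,U_3U_4U_5)\, X(U_1U_3,U_4). \]
The cases $bcc$ and $cca$ also differ by interchanging the cuts. In the first, the order is $p,q,p',r,q',r'$, and with the same convention the two words are
\[ X(U_1,U_2U_3)\, X(U_3U_1U_4,U_5) \qquad \text{and} \qquad X(U_3U_4,U_5)\, X(U_1,U_2U_5U_3). \]
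In both displays nothing crosses the arc $(r',p)$, so the words are ordinary positive braids. The two words induce the same permutation, and no two strands cross twice in either. Reduced words for a permutation are related by the braid relations, which are instances of (R).
\end{proof}

Together with Lemma \ref{lemma:cap}, this proves Theorem \ref{thrm:main}(3). The proposition also lets us recognize certain braids from their defects.

\begin{lemma}
\label{lemma:recognize}
Let $i$ be a strand and $R$ a set of other strands. Suppose that a Legendrian braid has $d_{ij} = 1$ for $j \in R$ and no other nonzero defects. Then it is $X(\{i\},R)$ or $X(R,\{i\})$.
\end{lemma}

\begin{proof}
Write the braid as a word. Every letter involves $i$. The strand $i$ cannot change direction, since it would then cross some strand twice.
\end{proof}

For example, a stabilization of the strand $i$ has these defects, with $R$ the set of all other strands. So {\it a stabilization of an edge is a product of vertex twists involving that edge}. When $n = 2$, the two letters are the two stabilizations. When $n = 3$, the nondestabilizeable graph $G_l$ of \cite{LO} is the word in which one pair of strands crosses $2l+1$ times.

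\begin{proof}[Proof of Theorem \ref{thrm:theta}]
Part (1) holds because the length of a word is the sum of its defects.

For (2), start with the order $(1,2,3,4)$ and put $t_i = (\sigma(i,i+1)\sigma(i+1,i))^2$. Consider the $\binom{2m}{m}$ words
\[ t_{i_1} t_2\, t_{i_2} t_2 \cdots t_{i_{2m}} t_2 \]
in which $m$ of the indices $i_s$ equal $1$ and the other $m$ equal $3$. Deleting all but two strands gives the same word in every case, so corresponding cycles are Legendrian isotopic. Every edge lies in $\gamma_{13}$ or $\gamma_{24}$, and these have $\tb = -1$. So the graphs are nondestabilizeable.

The ribbon consists of the two equatorial discs at the vertices and a band along each strand, with the contact framing. It is determined by the mapping class of the four-holed sphere that the framed braid defines. The curve around $\{1,2\}$ is isotopic to the curve around $\{3,4\}$. Hence the classes of $t_1$ and $t_3$ differ by boundary twists, which are central, and all the ribbons are isotopic.

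It remains to show that (R) cannot change any of these words. Suppose that $X_\delta X_{\delta'}$ is a subword, where the cuts are unlinked. We may assume that both factors are nonempty, since otherwise (R) does nothing. No pair crosses twice in a factor, so each factor has length at most two. The subword therefore lies in two consecutive runs of four letters. These involve pairs $\{i,j\}$ and $\{j,k\}$ and omit a strand $l$.

Each of the two cuts divides the strands into two singletons and a pair. The pair is $\{k,l\}$ or $\{i,l\}$ for a factor of length one, and $\{i,k\}$ for a factor of length two. For unlinked cuts, an arc of $\delta$ and an arc of $\delta'$ together cover the circle, so the two pairs would have to be complementary. They are not.
\end{proof}

\section{Graph moves and stabilizations}
\label{sec:moves}

In this section we prove a relative form of Theorem \ref{thrm:stable}, which will later be applied to tunnel trees. A cusp-free front on the cylinder traces a path of configurations in $S^2$. At a crossing, we may let either strand move while the other stays fixed. A strand passes through $y>0$ when it moves forward, and through $y<0$ when it moves backward.

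\begin{lemma}
\label{lemma:paths}
Every path between two configurations on the equator is homotopic, relative to its ends, to the path of a word, with the points also allowed to slide along the equator. If only one point moves, the other points can be kept fixed during the homotopy, and only letters involving the moving point are needed.
\end{lemma}

\begin{proof}
In each case these letters and the slides along the equator generate the fundamental groupoid. So it suffices to express the inverse of a letter by letters. Let the moving point continue in the same direction until it returns to its starting place. The whole loop lies in one hemisphere and is null-homotopic.
\end{proof}

\begin{proposition}
\label{prop:stable}
Let $L$ be a subgraph of $G$, possibly empty, such that each vertex of $L$ meets at most one half-edge outside $L$. Let $g,g'$ be Legendrian embeddings of $G$ that agree on $L$ and are isotopic relative to $L$ as spatial graphs. Then they become Legendrian isotopic after stabilizations of edges outside $L$ and positive vertex twists that involve at least one half-edge outside $L$.
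\end{proposition}

\begin{proof}
The isotopy moves the vertices outside $L$ along paths in the complement of $g(L)$. Follow these paths by a contact isotopy supported away from $g(L)$. After shrinking the standard balls, we may then assume that $g$ and $g'$ have the same standard balls, and that the spatial isotopy preserves them.

On the boundary of each ball, the ends of the edges trace a path of configurations. At a vertex of $L$, at most one end moves. By Lemma \ref{lemma:paths}, we can insert a word in each ball of $g$ that traces this path, read toward the vertex. This uses only permitted twists. The isotopy can now be taken to be stationary on smaller balls: at time $t$, fill the collar with the part of the path after time $t$.

We are left with disjoint Legendrian arcs that are smoothly isotopic, relative to neighborhoods of their ends, in the complement of the rest of the graph. Subdivide the time interval so finely that, during each subinterval, the arcs stay unknotted in fixed, disjoint tubes. At each subdivision time, replace the arcs by Legendrian approximations that lie in the tubes of both adjacent subintervals. Stabilizations commute, so having a common stabilization is an equivalence relation. It therefore suffices to treat two graphs that differ only inside a ball $U$, in which each is a single unknotted arc.

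Perturb $\del U$ to be convex, with its dividing set passing through the two ends of the arc. Removing a standard ball around an interior point of either arc leaves a Legendrian braid on two strands. By Section \ref{sec:theta}, this braid is a product of stabilizations. So both graphs are stabilizations of the graph obtained by gluing a standard ball to the complement of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:stable}]
Put a vertex on each circle component and take $L = \emptyset$. A twist at a vertex of valence two is a stabilization, which gives the first statement. The second follows because a stabilization is a product of twists at either end of the edge, provided that end is not univalent.
\end{proof}

\section{Classification of plats}
\label{sec:plats}

Let $S$ be a bridge sphere for a Legendrian graph $g$. A {\it tunnel system} for $(g,S)$ is a pair $T$ of Legendrian trees which are isotopic, relative to $g$, to tunnel trees for the two sides of $S$. Tunnel systems exist by Legendrian approximation. The sphere $S$ is recovered, up to isotopy, as the boundary of a regular neighborhood of the left tree. The end of a tunnel that lies on $g$ is its {\it foot}.

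A plat $\Pi(w)$ has an evident disc system on each side, whose discs surround the blocks. It also has an evident tunnel system, which joins the vertex or cusp of each block horizontally to the point $x = \pm\infty$. Let $\widehat\Pi(w)$ be the union of the plat and these tunnels.

\begin{lemma}
\label{lemma:tunnels}
If $T$ is a tunnel system for $(g,S)$, then $g \cup T$ is Legendrian isotopic to $\widehat\Pi(w)$ for some word $w$. Once the strands are named, $w$ is unique modulo {\rm (R)}.
\end{lemma}

\begin{proof}
Choose standard balls around the centers of the two trees. Shorten each tunnel until its foot lies in the corresponding ball, with the edges of $g$ trailing as parallel copies. Inside each ball, the graph is now one end of a plat together with its tunnels. The balls are regular neighborhoods of the trees, so their complement is a Legendrian braid. By Proposition \ref{prop:braids}, it is a word $w$.

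Contracting the tunnels of $\widehat\Pi(w)$ gives $\Theta(w)$. So uniqueness follows from Theorem \ref{thrm:main}(3).
\end{proof}

It remains to see how $w$ depends on the tunnel system. The next lemma changes its smooth type, and the one after that changes its Legendrian type.

\begin{lemma}
\label{lemma:motions}
Inserting a motion does not change the equivalence class of a plat. Every slide of the disc system of a plat is induced by inserting a motion.
\end{lemma}

\begin{proof}
Let $u$ be a motion of the left block $P$. In $\Pi(uw)$, the strands of $P$ run in parallel throughout $u$. Slide their vertex or cusp to the right along them, as far as the beginning of $w$. No crossings of $u$ remain, so the other vertices and cusps can follow. This is a Legendrian isotopy from $\Pi(uw)$ to $\Pi(w)$ that fixes a bridge sphere at the beginning of $w$.

Suppose that $u$ carries $P$ around a loop in the complement of the other strands. Transport the disc system of $\Pi(uw)$ along $u$ to that sphere. Its boundary curves are obtained from those for $\Pi(w)$ by dragging $P$ around the loop. By irreducibility, discs in the complement of the tangle are determined by their boundaries. So the two systems differ by the slide along this loop. By Lemma \ref{lemma:paths}, with $P$ regarded as a single point, every loop arises.
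\end{proof}

\begin{lemma}
\label{lemma:flips}
Apply to $\widehat\Pi(w)$ a positive vertex twist that involves a left tunnel. The result is Legendrian isotopic to $\widehat\Pi(uw)$, where $u$ is a motion or a flip. Every flip arises in this way.
\end{lemma}

\begin{proof}
A twist at the center crosses the tunnels of two adjacent blocks $P$ and $Q$. Shortening the tunnels turns this crossing into the motion $X(P,Q)$.

Now twist the tunnel of $P$, at its foot, with an adjacent strand $i$. This strand is the first or the last of $P$. Both the twist and the contraction of the left tunnels take place to the left of $w$. So the new word has the form $uw$, and we find $u$ from its defects.

After contraction, $\gamma_{jk}$ is Legendrian isotopic to the cycle formed by the strands $j,k$ and the paths that join their ends in the two trees. This cycle uses both the strand $i$ and the tunnel of $P$ exactly when one of $j,k$ is $i$ and the other lies in the set $R$ of strands outside $P$. Hence the nonzero defects of $u$ are $d_{ik} = 1$ for $k \in R$. By Lemma \ref{lemma:recognize}, $u$ is a flip. The two choices of $i$ give the two flips that can precede $w$.
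\end{proof}

If $P$ is the only block at its end, the flips are empty words. In that case the lemma shows that the plat does not depend on which strand of $P$ is taken to be first.

\begin{proof}[Proof of Theorem \ref{thrm:main}]
Part (3) was proved in Section \ref{sec:theta}. For (1), choose a tunnel system and apply Lemma \ref{lemma:tunnels}.

For (2), first note that each move preserves equivalence. This follows from Proposition \ref{prop:braids} for (R), and from Lemma \ref{lemma:motions} for motions. For flips it follows from Lemma \ref{lemma:flips}, because a twist involving a tunnel changes neither $g$ nor the smooth type of the tunnel system.

Conversely, suppose that $\Pi(w)$ and $\Pi(w')$ are equivalent. We may regard them as the same Legendrian graph $g$, with isotopic bridge spheres and with tunnel systems $T$ and $T'$. Use the isotopy of spheres to match the names of the strands and to compare the disc systems. By Lemmas \ref{lemma:slides} and \ref{lemma:motions}, we can insert motions at both ends of $w$ so that the disc systems become isotopic.

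The trees $T$ and $T'$ are now smoothly isotopic. During this isotopy the feet at vertices of $g$ stay fixed, while the other feet may slide along edges. A reparametrization of a Legendrian edge extends to a contact isotopy that preserves $g$. So we may assume that all the feet stay fixed. Then $g \cup T$ and $g \cup T'$ are isotopic relative to $g$.

Apply Proposition \ref{prop:stable}, with the subgraph $g$ as $L$. A stabilization of a tunnel is a product of twists at its foot, each involving the tunnel. Thus $\widehat\Pi(w)$ and $\widehat\Pi(w')$ become Legendrian isotopic after vertex twists that involve tunnels. By Lemma \ref{lemma:flips}, these twists change $w$ and $w'$ by cap moves. By Lemma \ref{lemma:tunnels}, the resulting words are related by (R).
\end{proof}

\begin{remark}
\label{rem:birman}
Perform a type I Reidemeister move on a strand of a plat, and pull the two new cusps to the ends. This preserves the Legendrian type, adds two strands, and perturbs the bridge sphere in the usual sense. Any two bridge spheres of a link become isotopic after perturbations \cite{Birman,Hayashi}. So this move, (R) and cap moves relate any two plats of a Legendrian link. By Theorem \ref{thrm:main}, the new move is needed only as often as it is needed to make the bridge spheres smoothly isotopic.
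\end{remark}

\begin{proof}[Proof of Theorem \ref{thrm:width}]
The first statement is Theorem \ref{thrm:main}(1) for a minimal bridge sphere. For the second, the case $b = 1$ holds because each letter is a stabilization. So let $n = 2b \geq 4$.

Choose a gap between two left blocks and follow it to the right. Suppose that a letter $\sigma(i,j)$ occurs across the gap, so that the strands read $j,R,i$ starting from the gap. Replace the letter by the front in which $j$ makes a zigzag whose backward segment crosses all of $R$. The strands then read $R,j,i$, and nothing has crossed the gap.

This front is a Legendrian braid. Its zigzag gives $d_{ij} = 1$. For $k \in R$, the new crossing cancels the contribution of the zigzag to $\tb(\gamma_{jk})$, so all other defects vanish. By Lemma \ref{lemma:recognize}, the braid equals $\sigma(i,j)$. The new front meets each vertical line at most $n+2$ times.

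At the right end, the gap may lie inside a block. If it does, append a flip of that block, which does not cross the gap. The whole front now misses the gap, so it is an ordinary front of the required width.
\end{proof}

\begin{thebibliography}{BHH23}

\bibitem[BHH23]{BHH}
Joseph Breen, Ko Honda, and Yang Huang.
\newblock The Giroux correspondence in arbitrary dimensions.
\newblock arXiv:2307.02317, 2023.

\bibitem[BI09]{BI}
Sebastian Baader and Masaharu Ishikawa.
\newblock Legendrian graphs and quasipositive diagrams.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 18(2):285--305, 2009.

\bibitem[Bir76]{Birman}
Joan~S. Birman.
\newblock On the stable equivalence of plat representations of knots and links.
\newblock {\em Canad. J. Math.}, 28:264--290, 1976.

\bibitem[BM06]{BM}
Joan~S. Birman and William~W. Menasco.
\newblock Stabilization in the braid groups I: MTWS.
\newblock {\em Geom. Topol.}, 10:413--540, 2006.

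\bibitem[DP23]{DP}
Ivan Dynnikov and Maxim Prasolov.
\newblock An algorithm for comparing Legendrian knots.
\newblock arXiv:2309.05087, 2023.

\bibitem[EF09]{EF}
Yakov Eliashberg and Maia Fraser.
\newblock Topologically trivial Legendrian knots.
\newblock {\em J. Symplectic Geom.}, 7(2):77--127, 2009.

\bibitem[EH01]{EH}
John~B. Etnyre and Ko Honda.
\newblock Knots and contact geometry I: Torus knots and the figure eight knot.
\newblock {\em J. Symplectic Geom.}, 1(1):63--120, 2001.

\bibitem[Eli92]{Eliashberg}
Yakov Eliashberg.
\newblock Contact 3-manifolds twenty years since J.~Martinet's work.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 42:165--192, 1992.

\bibitem[ENV13]{ENV}
John~B. Etnyre, Lenhard~L. Ng, and Vera V\'ertesi.
\newblock Legendrian and transverse twist knots.
\newblock {\em J. Eur. Math. Soc.}, 15(3):969--995, 2013.

\bibitem[EV18]{EV}
John~B. Etnyre and Vera V\'ertesi.
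\newblock Legendrian satellites.
\newblock {\em Int. Math. Res. Not.}, 2018. arXiv:1608.05695.

\bibitem[FT97]{FT}
Dmitry Fuchs and Serge Tabachnikov.
\newblock Invariants of Legendrian and transverse knots in the standard contact space.
\newblock {\em Topology}, 36(5):1025--1053, 1997.

\bibitem[Gir91]{Giroux}
Emmanuel Giroux.
\newblock Convexit\'e en topologie de contact.
\newblock {\em Comment. Math. Helv.}, 66(4):637--677, 1991.

\bibitem[Hay98]{Hayashi}
Chuichiro Hayashi.
\newblock Stable equivalence of Heegaard splittings for links.
\newblock {\em J. Knot Theory Ramifications}, 7, 1998.

\bibitem[Hil75]{Hilden}
Hugh~M. Hilden.
\newblock Generators for two groups related to the braid group.
\newblock {\em Pacific J. Math.}, 59(2):475--486, 1975.

\bibitem[Hon00]{Honda1}
Ko Honda.
\newblock On the classification of tight contact structures I.
\newblock {\em Geom. Topol.}, 4:309--368, 2000.

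\bibitem[Hon02]{Honda2}
Ko Honda.
\newblock Gluing tight contact structures.
\newblock {\em Duke Math. J.}, 115(3):435--478, 2002.

\bibitem[HT22]{HT}
Ko Honda and Yin Tian.
\newblock Contact categories of disks.
\newblock {\em J. Symplectic Geom.}, 20, 2022. arXiv:1608.08325.

\bibitem[Kau89]{Kauffman}
Louis~H. Kauffman.
\newblock Invariants of graphs in three-space.
\newblock {\em Trans. Amer. Math. Soc.}, 311(2):697--710, 1989.

\bibitem[LCO16]{LO}
Peter Lambert-Cole and Danielle O'Donnol.
\newblock Planar Legendrian $\Theta$-graphs.
\newblock arXiv:1606.00486, 2016.

\bibitem[LSV24]{LSV}
Joan Licata, Matthias Scharitzer, and Vera V\'ertesi.
\newblock The Giroux correspondence in dimension 3.
\newblock arXiv:2408.01079, 2024.

\bibitem[OP12]{OP}
Danielle O'Donnol and Elena Pavelescu.
\newblock On Legendrian graphs.
\newblock {\em Algebr. Geom. Topol.}, 12(3):1273--1299, 2012.

\bibitem[Oza12]{Ozawa}
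Makoto Ozawa.
\newblock Bridge position and the representativity of spatial graphs.
\newblock {\em Topology Appl.}, 159:936--947, 2012.

\bibitem[Pra14]{Prasolov}
Maxim Prasolov.
\newblock Rectangular diagrams of Legendrian graphs.
\newblock arXiv:1412.2267, 2014.

\bibitem[ST08]{ST}
Martin Scharlemann and Maggy Tomova.
\newblock Uniqueness of bridge surfaces for 2-bridge knots.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 144:639--650, 2008.

\bibitem[Tia18]{Tian}
Bin Tian.
\newblock {\em Generators and relations of contact categories}.
\newblock PhD thesis, University of Southern California, 2018.

\bibitem[Tom07]{Tomova}
Maggy Tomova.
\newblock Multiple bridge surfaces restrict knot distance.
\newblock {\em Algebr. Geom. Topol.}, 7:957--1006, 2007.

\end{thebibliography}

\end{document}
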